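\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fin}{f^{\mathrm{in}}}

\begin{document}

\title[Local existence for the gravity water wave kinetic equation]
{A Short Proof of Local-in-Time Existence of $L^1$ Solutions to the
Gravity Water Wave Kinetic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Wu proved that the four-wave kinetic equation for gravity water waves
has local-in-time strong $L^1$ solutions for non-negative data in a weighted
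$L^2\cap L^\infty$ space, in every dimension $d\ge2$, and that the weighted
bounds persist. We give a short, self-contained proof. There are two
difficulties: to show that the collision kernel grows at most quadratically
when two wave numbers are much larger than the other two, and to solve the
equation despite this growth. First, we write the interaction coefficient as a
sum over the three pairings of the four waves, and obtain the required
cancellation from one Taylor expansion. Second, we truncate the kernel and solve
an ordinary differential equation. One pointwise inequality gives both the
weighted $L^2$ bound and the convergence of the approximations, and the weighted
$L^\infty$ bound follows from the gain term alone. The argument also allows
smaller weights and gives uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Wave turbulence theory describes a random field of weakly interacting
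dispersive waves by a kinetic equation for its spectrum \cite{N}. For gravity
waves on deep water the first resonances involve four waves. The corresponding
equation was derived by Hasselmann \cite{H} and underlies the models used in
wave forecasting.

The mathematical theory is most complete for equations of Schr\"odinger type.
Deng and Hani \cite{DH} derived the kinetic equation from the cubic
Schr\"odinger equation. Germain, Ionescu and Tran \cite{GIT} proved local
well-posedness for a class of four-wave equations with bounded kernel, and
Ampatzoglou and L\'eger \cite{AL} found that, for quasilinear Schr\"odinger
models, well-posedness in weighted $L^\infty$ spaces fails once the kernel grows
too fast. The water wave kernel is unbounded, and the collision operator loses
two powers of the weight. Pan and Wu \cite{PW} nevertheless constructed local
solutions. Their method was then adapted to capillary waves by Wang \cite{W},
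and developed into a well-posedness theory in weighted Sobolev spaces by Deng,
Ionescu and Pusateri \cite{DIP}.

In this paper we reprove the theorem of Pan and Wu, including the estimate of
the kernel, by a much shorter argument.

\subsection{Mathematical setup and main result}
Let $d\ge2$ and $\omega(k)=|k|^{1/2}$. For a function $h$ on $\R^d$ we write
$h_j=h(k_j)$, $0\le j\le 3$. The equation is
\begin{equation}\label{WKE}\tag{WKE}
 \partial_tf=\Qc[f],\qquad f(0)=\fin\ge0,
\end{equation}
where
\begin{gather*}
 \Qc[f](k_0)=\int K\,q(f)\,d\sigma_{k_0},\qquad
 q(f)=f_2f_3(f_0+f_1)-f_0f_1(f_2+f_3),\\
 d\sigma_{k_0}=\delta(\Sigma)\delta(\Omega)\,dk_1\,dk_2\,dk_3,\qquad
 \Sigma=k_0+k_1-k_2-k_3,\qquad \Omega=\omega_0+\omega_1-\omega_2-\omega_3 .
\end{gather*}
The kernel is $K=|T|^2$, with the interaction coefficient $T$ given in
\eqref{eq:T}--\eqref{eq:Ttilde} below. Quadruples with $\Sigma=0$ and
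$\Omega=0$ are called \emph{resonant}.

The delta functions have their usual meaning: one eliminates $k_1$ and
integrates over the hypersurface $\{\Omega=0\}\subset\R^{2d}$ against surface
measure divided by $|\nabla\Omega|$. For $k_0\neq0$, the quadruples with
$k_0\in\{k_2,k_3\}$ or with some $k_j=0$ lie in finitely many affine subspaces
of dimension $d<2d-1$. They carry no mass, and we discard them throughout. The
measure $d\sigma=d\sigma_{k_0}\,dk_0$ is invariant under the group of order
eight generated by
\begin{equation}\label{eq:sym}
 k_0\leftrightarrow k_1,\qquad k_2\leftrightarrow k_3,\qquad
 (k_0,k_1)\leftrightarrow(k_2,k_3).
\end{equation}
We call its elements \emph{symmetries}.

Let $\jb k=(1+|k|^2)^{1/2}$, and let $L^p_s$ be the space of real functions
with norm $\|f\|_{p,s}=\|\jb k^sf\|_{p}$. We fix
\begin{equation}\label{eq:ab}
 b\ge 4d+8,\qquad a\ge b+4,
\end{equation}
and set $X=L^2_a\cap L^\infty_b$, with
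$\|f\|_X=\|f\|_{2,a}+\|f\|_{\infty,b}$. Implicit constants depend only on
$d,a,b$, unless a subscript shows otherwise.

\begin{df}
A \emph{strong $L^1$ solution} on $[0,t_*]$ is a function
$f\in C^1([0,t_*];L^1(\R^d))$ that satisfies \eqref{WKE} as an identity in
$L^1$.
\end{df}

\begin{thm}\label{thm:main}
Let $d\ge2$ and assume \eqref{eq:ab}. There is $c=c(d,a,b)>0$ such that, for
every non-negative $\fin\in X\setminus\{0\}$, equation \eqref{WKE} has a
non-negative strong $L^1$ solution on $[0,t_*]$, where
$t_*=c\|\fin\|_X^{-2}$, and
\begin{equation}\label{eq:bound}
 \sup_{0\le t\le t_*}\|f(t)\|_X\le2\|\fin\|_X .
\end{equation}
It is the only non-negative strong $L^1$ solution that is bounded in
$L^\infty_b$.
\end{thm}

\begin{remark}
The choice $a=22+5d$, $b=12+4d$ satisfies \eqref{eq:ab} for every $d\ge 2$ and
gives the main theorem of \cite{PW}. (For $\fin=0$, take $f=0$.)
\end{remark}

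\subsection{Comparison with earlier proofs and our approach}
Three ideas below come from \cite{PW}. These are the quadratic bound on the
kernel, the dissipativity of the exchange between the two large wave numbers,
and the use of a more heavily weighted $L^2$ norm to control the $L^\infty$
norm. The asymptotic size of the coefficient had been found earlier by Zakharov
\cite{Z} and by Geogjaev and Zakharov \cite{GZ}. The interpretation of the
exchange as a diffusion appears in \cite{KNPS}. We use none of these results as
an input.

In \cite{PW} the coefficient is split into six pieces, which are expanded and
estimated separately. Here it is first put in a form symmetric in all four
waves. Each of its three denominators then belongs to two complementary pairs
of waves, and can be expanded from either pair. Comparing the two expansions
produces the cancellation.

To construct solutions, \cite{PW} linearizes the equation, splits the linear
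operator and its commutator with the weight into dissipative and bounded parts,
builds propagators by regularization, estimates them in $L^p$ as $p\to\infty$,
and iterates. The linearized iteration is retained in \cite{W,DIP}. The gravity
wave theorem of \cite{DIP} concerns $d=2$ and data with four weighted
derivatives, so it does not contain Theorem~\ref{thm:main}.

We work with the nonlinear equation directly, and need no unbounded generators
or propagators. Truncating the kernel and discarding the loss term are
classical devices for the Boltzmann equation; see for instance \cite{A}. They
suffice here for two reasons. The gain term maps $X$ into $L^\infty_b$ with no
use of cancellation. Moreover, after symmetrization the whole $L^2$ theory
reduces to one inequality for a single resonant quadruple.

\subsection{Outline of the proof}
Section~\ref{sec:kernel} bounds the kernel. In Section~\ref{sec:bounds} we
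truncate it at wave number $N$, which gives operators $\Qc_N$ with gain terms
$\Qc_N^+$, and prove two estimates that are uniform in $N$:
\[
 \|\Qc_N^+[f]\|_{\infty,b}\lesssim\|f\|_X^3,\qquad
 \int\jb k^{2s}(f-g)\big(\Qc_N[f]-\Qc_N[g]\big)\,dk\lesssim A^2\|f-g\|_{2,s}^2 .
\]
Here $f,g\ge0$ have norm at most $A$ in $L^\infty_b$. The second estimate is
used twice. With $g=0$ and $s=a$ it combines with the first to bound the
truncated solutions in $X$. With $s=2d+2$ it shows that they converge. This is
carried out in Section~\ref{sec:proof}. Appendix~\ref{app} contains two
elementary facts about the dispersion relation.

\section{Structure of the Collision Kernel}\label{sec:kernel}

Call a resonant quadruple \emph{ordered} if
\[
 |k_1|\le|k_2|\le|k_3|\le|k_0|.
\]
Every resonant quadruple can be ordered by a symmetry. Indeed, once $|k_0|$ is
the largest wave number and $|k_2|\le|k_3|$, we have
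$\omega_2-\omega_1=\omega_0-\omega_3\ge0$. An ordered quadruple also satisfies
$\omega_0\le\omega_2+\omega_3\le2\omega_3$.

Let $M$ be the largest and $m$ the second smallest of the four numbers
$\jb{k_j}$. Both are invariant under the symmetries. For an ordered quadruple,
\begin{equation}\label{eq:ordered}
 m=\jb{k_2},\qquad M=\jb{k_0}\le4\jb{k_3}.
\end{equation}
Consequently every resonant quadruple satisfies
\begin{equation}\label{eq:pairs}
 \max\{\jb{k_0},\jb{k_1}\}\ge M/4,\qquad \max\{\jb{k_2},\jb{k_3}\}\ge M/4 .
\end{equation}

\begin{prop}[cf.\ {\cite[Proposition 2.1]{PW}}]\label{prop:kernel}
On resonant quadruples, $K$ is invariant under the symmetries and
$K\lesssim m^4M^2$.
\end{prop}

\subsection{A symmetric form of the coefficient}
We take the coefficient of \cite[Appendix B]{PRZ}, in the form used in
\cite{PW}:
\begin{equation}\label{eq:T}
 T=\tfrac14\big(\tilde T_{k_1k_0}^{k_2k_3}+\tilde T_{k_0k_1}^{k_2k_3}
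 +\tilde T_{k_2k_3}^{k_1k_0}+\tilde T_{k_3k_2}^{k_1k_0}\big).
\end{equation}
With $\Pi=\omega_0\omega_1\omega_2\omega_3$ and
$F^\pm_{ij}=k_i\cdot k_j\pm|k_i||k_j|$,
\begin{equation}\label{eq:Ttilde}
\begin{aligned}
 \tilde T_{k_0k_1}^{k_2k_3}&=-\frac{B_1+B_2+B_3-12\Pi^2}{16\pi^2\,\Pi^{1/2}},\\
 B_1&=-2(\omega_0+\omega_1)^2
 \big(\omega_2\omega_3F^-_{01}+\omega_0\omega_1F^-_{23}\big)+F^+_{01}F^+_{23}
 +\frac{4(\omega_0+\omega_1)^2F^-_{01}F^-_{23}}{|k_0+k_1|-(\omega_0+\omega_1)^2},\\
 B_2&=-2(\omega_0-\omega_2)^2
 \big(\omega_1\omega_3F^+_{02}+\omega_0\omega_2F^+_{13}\big)+F^-_{02}F^-_{13}
 +\frac{4(\omega_0-\omega_2)^2F^+_{02}F^+_{13}}{|k_0-k_2|-(\omega_0-\omega_2)^2},
\end{aligned}
\end{equation}
and $B_3$ is $B_2$ with the indices $2$ and $3$ exchanged.

We use the standard convention of treating all waves as incoming. Put
$(\xi_j,\tau_j)=(k_j,\omega_j)$ for $j=0,1$, and
$(\xi_j,\tau_j)=(-k_j,-\omega_j)$ for $j=2,3$. Then $|\xi_j|=\tau_j^2$, and
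resonance means $\sum\xi_j=0$ and $\sum\tau_j=0$. Writing $\hat x=x/|x|$,
define for $i\ne j$
\[
 c_{ij}=\hat\xi_i\cdot\hat\xi_j,\qquad
 H_{ij}=-\frac{2(\tau_i+\tau_j)^2}{\tau_i\tau_j},\qquad
 G_{ij}=\frac{4(\tau_i+\tau_j)^2}{|\xi_i+\xi_j|-(\tau_i+\tau_j)^2}.
\]
Let $\{l,n\}$ always denote the complement of $\{i,j\}$ in $\{0,1,2,3\}$. On a
resonant quadruple,
\begin{equation}\label{eq:GG}
 (\tau_i+\tau_j)^2=(\tau_l+\tau_n)^2,\qquad G_{ij}=G_{ln}.
\end{equation}
Hence the quantity
\begin{equation}\label{eq:Gamma}
 \Gamma_{ij}=H_{ln}(c_{ij}-1)+H_{ij}(c_{ln}-1)+(c_{ij}+1)(c_{ln}+1)
 +G_{ij}(c_{ij}-1)(c_{ln}-1)
\end{equation}
depends only on the pairing $\{\{i,j\},\{l,n\}\}$.

We have $F^\pm_{ij}=|k_i||k_j|(c_{ij}\pm1)$ if $\tau_i\tau_j>0$, and
$F^\pm_{ij}=-|k_i||k_j|(c_{ij}\mp1)$ if $\tau_i\tau_j<0$. Substituting in
\eqref{eq:Ttilde} gives $B_j=\Pi^2\Gamma_{0j}$, term by term. The sum over the
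three pairings is unchanged by permuting the four $(\xi_j,\tau_j)$ or by
reversing all their signs. So the four terms in \eqref{eq:T} are equal, $T$ is
invariant under the symmetries, and
\begin{equation}\label{eq:Tsym}
 T=-\frac{\Pi^{3/2}}{16\pi^2}\,\Gamma,\qquad
 \Gamma=\Gamma_{01}+\Gamma_{02}+\Gamma_{03}-12 .
\end{equation}

\subsection{The cancellation}
Everything we need about a pair of waves is in the next lemma.

\begin{lem}\label{lem:pair}
For $i\ne j$,
\begin{equation}\label{eq:crude}
 |G_{ij}|+|H_{ij}|\le\frac{8|\tau_i+\tau_j|}{\min\{\omega_i,\omega_j\}}.
\end{equation}
If $z=\tau_j/\tau_i$ satisfies $|z|\le1/4$, then
\begin{equation}\label{eq:expand}
 G_{ij}=-\frac2z-3-c_{ij}+O(|z|),\qquad H_{ij}=G_{ij}+c_{ij}-1+O(|z|).
\end{equation}
\end{lem}

\begin{proof}
Let $D$ be the denominator of $G_{ij}$. If $\tau_i\tau_j>0$, the triangle
inequality gives $-D\ge2\omega_i\omega_j$. If $\tau_i\tau_j<0$, it gives
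\[
 D\ge|\omega_i^2-\omega_j^2|-(\omega_i-\omega_j)^2
 =2|\omega_i-\omega_j|\min\{\omega_i,\omega_j\}.
\]
In both cases $|D|\ge|\tau_i+\tau_j|\min\{\omega_i,\omega_j\}$. Also
$2\omega_i\omega_j\ge|\tau_i+\tau_j|\min\{\omega_i,\omega_j\}$. This proves
\eqref{eq:crude}.

Next, $|\xi_i+\xi_j|=\tau_i^2(1+2c_{ij}z^2+z^4)^{1/2}
=\tau_i^2(1+c_{ij}z^2+O(z^4))$. Therefore
\[
 G_{ij}=-\frac2z\cdot\frac{(1+z)^2}{1+\frac12(1-c_{ij})z+O(|z|^3)}
 =-\frac2z-3-c_{ij}+O(|z|).
\]
Comparing this with $H_{ij}=-2/z-4-2z$ gives the second expansion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
By invariance we may assume that the quadruple is ordered. It suffices to show
$|T|\lesssim|k_0||k_2|^2=\omega_0^2\omega_2^4$. Put $\eta=\omega_2/\omega_0$.
If $\eta\ge1/8$, then \eqref{eq:crude} gives
$|\Gamma|\lesssim\omega_0/\omega_1$, and so
$|T|\lesssim\omega_0^6\lesssim\omega_0^2\omega_2^4$.

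Now let $\eta<1/8$. Since $\Pi\le\omega_0^2\omega_2^2$, it suffices to prove
$\Gamma=O(\eta)$. From $|k_0-k_3|=|k_1-k_2|\le2|k_2|$ we get
\[
 \omega_2-\omega_1=\omega_0-\omega_3=\frac{|k_0|-|k_3|}{\omega_0+\omega_3}
 \le2\eta\,\omega_2,\qquad
 |\hat k_0-\hat k_3|\le\frac{2|k_0-k_3|}{|k_0|}\le4\eta^2 .
\]
In particular $\omega_1\ge\omega_2/2$, and
\begin{equation}\label{eq:small}
 \frac{\tau_0+\tau_3}{\tau_1}=O(\eta),\qquad \hat\xi_0+\hat\xi_3=O(\eta^2).
\end{equation}

Consider first $\Gamma_{03}$. By \eqref{eq:GG}, \eqref{eq:crude} and
\eqref{eq:small}, each of $H_{03}$, $H_{12}$, $G_{03}$ and $c_{03}+1$ is
$O(\eta)$. Thus $\Gamma_{03}=O(\eta)$.

In the other two pairings, each pair consists of an index $i\in\{0,3\}$ and an
index $j\in\{1,2\}$, and $\eta/2\le|\tau_j/\tau_i|\le2\eta$. So
\eqref{eq:expand} applies to both pairs, with the same $G=G_{ij}=G_{ln}$.
Writing $c=c_{ij}$ and $c'=c_{ln}$, we find
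\begin{align*}
 \Gamma_{ij}&=(G+c'-1)(c-1)+(G+c-1)(c'-1)+(c+1)(c'+1)+G(c-1)(c'-1)+O(\eta)\\
 &=(G+3)(cc'-1)+6-c-c'+O(\eta).
\end{align*}
By \eqref{eq:small}, $c_{3j}=-c_{0j}+O(\eta^2)$ for $j=1,2$. Hence the four
cosines $c_{01},c_{32},c_{02},c_{31}$ have sum $O(\eta^2)$, and in both
pairings $cc'=-c_{01}c_{02}+O(\eta^2)$. Since $G=O(1/\eta)$, addition gives
\[
 \Gamma_{01}+\Gamma_{02}-12=-(G_{01}+G_{02}+6)(1+c_{01}c_{02})+O(\eta).
\]
Finally $G_{02}=G_{31}$, so \eqref{eq:expand} and \eqref{eq:small} give
\[
 G_{01}+G_{02}+6=-\frac{2(\tau_0+\tau_3)}{\tau_1}-(c_{01}+c_{31})+O(\eta)
 =O(\eta).\qedhere
\]
\end{proof}

\section{Dissipativity and Bounds for the Collision Operator}\label{sec:bounds}

For $N\ge1$ let $K_N=K\mathbf 1_{\{M\le N\}}$. This kernel is still invariant
under the symmetries. The corresponding operator is
$\Qc_N[f]=\Qc_N^+[f]-f\,\nu_N[f]$, where
\[
 \Qc_N^+[f](k_0)=\int K_Nf_2f_3(f_0+f_1)\,d\sigma_{k_0},\qquad
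 \nu_N[f](k_0)=\int K_Nf_1(f_2+f_3)\,d\sigma_{k_0}.
\]
Put $R=\max\{\jb{k_1},\jb{k_2}\}$. Then $m\le R\le M$, and $R=m$ on ordered
quadruples. The following variant of \cite[Lemma 3.4]{PW} is our only estimate
on the measure. It is proved at the end of the section.

\begin{lem}\label{lem:measure}
Let $\kappa(y)=|y|^{-1}\jb y^{1/2-d}$. For measurable $h\ge0$,
\begin{equation}\label{eq:conv}
 \int R^{-2d}\,h_3\,d\sigma_{k_0}\lesssim(\kappa*h)(k_0).
\end{equation}
\end{lem}

Since $d\ge2$, we have $\kappa\in L^1\cap L^{4/3}$. Taking $h=1$ gives
\begin{equation}\label{eq:mass}
 \int M^{-2d}\,d\sigma_{k_0}\le\int R^{-2d}\,d\sigma_{k_0}\lesssim1 .
\end{equation}
All symmetries preserve $M$, and the symmetry
$(k_0,k_1,k_2,k_3)\mapsto(k_3,k_2,k_1,k_0)$ preserves $R$. Hence, for $h\ge0$,
\begin{equation}\label{eq:marginal}
 \int\Big[R^{-2d}(h_0+h_3)+M^{-2d}(h_0+h_1+h_2+h_3)\Big]\,d\sigma
 \lesssim\|h\|_1 .
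\end{equation}
In particular, changing $f$ on a null set changes the collision integrals only
on a null set.

\begin{lem}[Truncation]\label{lem:trunc}
If $\|f\|_{\infty,b},\|g\|_{\infty,b}\le A$, then $\Qc[f]\in L^1$ and
\[
 \|\Qc[f]-\Qc_N[f]\|_1\lesssim A^3/N,\qquad
 \|\Qc_N[f]-\Qc_N[g]\|_1\lesssim_N A^2\|f-g\|_1 .
\]
\end{lem}

\begin{proof}
Each monomial of $q(f)$ contains $f_0f_1$ or $f_2f_3$, so it is $O(A^3M^{-b})$
by \eqref{eq:pairs}. Since $K\lesssim M^6$ and $b\ge3d+8$,
\begin{equation}\label{eq:tail}
 M\,K\,|q(f)|\lesssim A^3M^{-2d}\jb{k_0}^{-d-1}.
\end{equation}
The right side is $\sigma$-integrable by \eqref{eq:marginal}, which proves the
first two claims. The third follows from \eqref{eq:marginal} and
$K_N|q(f)-q(g)|\lesssim_N A^2M^{-2d}\sum_j|f_j-g_j|$.
\end{proof}

\begin{lem}[The gain term]\label{lem:gain}
If $0\le f\in X$, then $\|\Qc_N^+[f]\|_{\infty,b}\lesssim\|f\|_X^3$, uniformly
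in $N$.
\end{lem}

\begin{proof}
At the cost of a factor $2$, we may restrict the integral to $|k_2|\le|k_3|$.
There $M\le4\jb{k_3}$ by \eqref{eq:pairs}, and Proposition~\ref{prop:kernel}
gives
\[
 \jb{k_0}^bKf_0f_2f_3\lesssim\|f\|_{\infty,b}^3M^{6-b},\qquad
 \jb{k_0}^bKf_1f_2f_3\lesssim\|f\|_{\infty,b}^2R^{4-b}\jb{k_3}^{b+2}f_3 .
\]
Both $6-b$ and $4-b$ are less than $-2d$. By \eqref{eq:mass}, \eqref{eq:conv}
and H\"older's inequality,
\[
 \|\Qc_N^+[f]\|_{\infty,b}\lesssim\|f\|_{\infty,b}^3
 +\|f\|_{\infty,b}^2\,\|\kappa\|_{4/3}\,\|f\|_{4,b+2}.
\]
Finally, $\|f\|_{4,b+2}^2\le\|f\|_{\infty,b}\|f\|_{2,b+4}\le\|f\|_X^2$.
\end{proof}

\begin{lem}[Dissipativity]\label{lem:diss}
Let $f,g\ge0$ satisfy $\|f\|_{\infty,b},\|g\|_{\infty,b}\le A$, and put
$u=f-g$. Suppose either that $s=2d+2$, or that $s=a$, $g=0$ and $f\in L^2_a$.
Then
\begin{equation}\label{eq:diss}
 \int\jb k^{2s}\,u\,\big(\Qc_N[f]-\Qc_N[g]\big)\,dk\le CA^2\|u\|_{2,s}^2,
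\end{equation}
with $C$ independent of $N$.
\end{lem}

\begin{proof}
Put $w=\jb k^s$, $\phi=w^2u$, $U=w|u|$ and $S=\sum_{j=0}^3U_j^2$. The form $q$
is invariant under the first two maps in \eqref{eq:sym} and changes sign under
the third. So the left side of \eqref{eq:diss} equals $\frac14\int I\,d\sigma$,
where
\[
 I=K_N\,(\phi_0+\phi_1-\phi_2-\phi_3)\big(q(f)-q(g)\big).
\]
The truncation makes all these integrals absolutely convergent. Since $I$ is
invariant under the symmetries, $\int I\,d\sigma$ is at most eight times the
integral of $\max\{I,0\}$ over the ordered quadruples. By \eqref{eq:marginal}
with $h=U^2$, it is therefore enough to prove that
\begin{equation}\label{eq:pointwise}
 I\le CA^2\big[m^{-2d}(U_0^2+U_3^2)+M^{-2d}S\big]
 \qquad\text{on ordered quadruples.}
\end{equation}

From $q(f)=f_1f_2(f_3-f_0)+f_0f_3(f_2-f_1)$ we obtain
$q(f)-q(g)=f_1f_2(u_3-u_0)+E$, with
\[
 E=u_0f_3(f_2-f_1)+(g_3-g_0)(f_1f_2-g_1g_2)
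 +g_0\big[f_3(f_2-f_1)-g_3(g_2-g_1)\big].
\]
Accordingly $I=I_1+I_2+I_3$, where
\begin{gather*}
 I_1=K_Nf_1f_2(\phi_0-\phi_3)(u_3-u_0),\qquad
 I_2=K_Nf_1f_2(\phi_1-\phi_2)(u_3-u_0),\\
 I_3=K_N(\phi_0+\phi_1-\phi_2-\phi_3)E .
\end{gather*}
By \eqref{eq:ordered} and Proposition~\ref{prop:kernel},
\[
 0\le K_Nf_1f_2\lesssim A^2m^{4-b}M^2,\qquad
 |u_j|\lesssim M^{-s}U_j\quad(j=0,3).
\]

\smallskip\noindent\textbf{The term $I_1$.}
This is the only term whose sign matters. We use the identity
\[
 (\phi_0-\phi_3)(u_3-u_0)=(w_0-w_3)^2u_0u_3-(w_0u_0-w_3u_3)^2
\]
and drop the last square. Since $|k_0-k_3|=|k_1-k_2|\le2m$, we have
$|w_0-w_3|\lesssim M^{s-1}m$. Hence
\[
 I_1\le CA^2m^{4-b}M^2\cdot\frac{m^2}{M^2}\,U_0U_3
 \le CA^2m^{-2d}(U_0^2+U_3^2).
\]

\smallskip\noindent\textbf{The term $I_2$.}
Here $|\phi_1-\phi_2|\le m^s(U_1+U_2)$. As $s\ge2d+2$ and $m\le M$,
\[
 |I_2|\lesssim A^2m^{4-b}M^2(m/M)^{s}S
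 \le A^2m^{2d+6-b}M^{-2d}S\le A^2M^{-2d}S .
\]

\smallskip\noindent\textbf{The term $I_3$.}
We use $K\lesssim M^6$, $|\phi_j|\le M^sU_j$ and
$f_3+g_0+g_3\lesssim AM^{-b}$. If $g=0$, only the first term of $E$ is present.
Then $|E|\lesssim A^2M^{-b-s}U_0$, and $|I_3|\lesssim A^2M^{6-b}S$. If
$s=2d+2$, we use $|E|\lesssim A^2M^{-b}\sum_jU_j$ to get
$|I_3|\lesssim A^2M^{2d+8-b}S$. In both cases $|I_3|\lesssim A^2M^{-2d}S$,
because $b\ge4d+8$. This proves \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Put $x=k_2$ and $y=k_3-k_0\neq0$, so that $k_1=x+y$. For fixed $k_0$ and $y$,
the condition $\Omega=0$ defines the set
\[
 Z=\{x:\omega(x+y)-\omega(x)=\lambda\},\qquad
 \lambda=\omega(k_0+y)-\omega(k_0).
\]
Integrating first in $x$, the left side of \eqref{eq:conv} becomes
\[
 \int_{\R^d}h(k_0+y)\int_Z
 \frac{R^{-2d}}{|\nabla\omega(x+y)-\nabla\omega(x)|}\,d\mathcal H^{d-1}(x)\,dy .
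\]
Since $R\ge\jb y/2$, we can split $Z$ into the pieces $\rho/2\le R<\rho$, with
$\rho=2^n\jb y$ and $n=0,1,\dots$. On such a piece the denominator is at least
$|y|/(4\rho^{3/2})$ by Lemma~\ref{lem:gradient}, and the area is
$O(\rho^{d-1})$ by Lemma~\ref{lem:area}. So the piece contributes
$O(|y|^{-1}\rho^{1/2-d})$ to the inner integral. The sum over $n$ is
$O(\kappa(y))$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $A=2\|\fin\|_X$.

\smallskip\noindent\textbf{Step 1: The truncated equation.}
By \eqref{eq:mass}, $\int K_N\,d\sigma_{k_0}$ is bounded, and it vanishes for
$|k_0|>N$. Hence the right side of
\[
 \partial_tf^N=\Qc_N^+\big[|f^N|\big]-f^N\nu_N[f^N],\qquad f^N(0)=\fin,
\]
is Lipschitz from bounded subsets of $X$ to $X$. Picard's theorem gives a
solution, of class $C^1$ with values in $X$, which continues as long as its
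norm stays bounded. The function $f^N(t)\exp\int_0^t\nu_N[f^N]\,dt'$ is
nondecreasing in $t$. Thus $f^N\ge0$, and so $\partial_tf^N=\Qc_N[f^N]$.

\smallskip\noindent\textbf{Step 2: Uniform bounds.}
Let $Y(t)=\|f^N(t)\|_X$. Discarding the loss term, and applying
Lemma~\ref{lem:diss} with $s=a$ and $g=0$, we get respectively
\[
 0\le f^N(t)\le\fin+\int_0^t\Qc_N^+[f^N]\,dt',\qquad
 \frac{d}{dt}\|f^N\|_{2,a}^2\le CY^2\|f^N\|_{2,a}^2 .
\]
Together with Lemma~\ref{lem:gain}, these give
\[
 Y(t)\le Y(0)+C_0\int_0^tY(t')^3\,dt',
\]
with $C_0$ independent of $N$. Take $c=1/(16C_0)$. As long as $t\le t_*$ and
$Y\le2Y(0)$ on $[0,t]$, this inequality gives $Y(t)\le\frac32Y(0)$. By
continuity, $f^N$ exists on $[0,t_*]$ and satisfies $\|f^N(t)\|_X\le A$ there.

\smallskip\noindent\textbf{Step 3: Convergence.}
Let $s=2d+2$, $N'\ge N$ and $u=f^N-f^{N'}$. Then
\[
 \partial_tu=\big(\Qc_N[f^N]-\Qc_N[f^{N'}]\big)
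 +\big(\Qc_N[f^{N'}]-\Qc_{N'}[f^{N'}]\big).
\]
Multiply by $\jb k^{2s}u$ and integrate. Lemma~\ref{lem:diss} handles the first
bracket. The second has $L^1$ norm $O(A^3/N)$ by Lemma~\ref{lem:trunc}, while
$|\jb k^{2s}u|\le A$ because $2s\le b$. Therefore
\begin{equation}\label{eq:cauchy}
 \frac{d}{dt}\|u\|_{2,s}^2\le CA^2\|u\|_{2,s}^2+CA^4/N,\qquad u(0)=0 .
\end{equation}
Gr\"onwall's inequality gives $\|u(t)\|_{2,s}^2\lesssim A^2/N$ on $[0,t_*]$.
Since $L^2_s$ embeds in $L^1$, the sequence $f^N$ converges in
$C([0,t_*];L^1)$ to a limit $f$. For each $t$ a subsequence converges almost
everywhere. Hence $f(t)\ge0$, and \eqref{eq:bound} follows from Fatou's lemma.

For $L\le N$, Lemma~\ref{lem:trunc} gives
\[
 \|\Qc_N[f^N]-\Qc[f]\|_1\le CA^3/L+C_LA^2\|f^N-f\|_1 .
\]
Letting $N\to\infty$ and then $L\to\infty$, we see that
$\partial_tf^N=\Qc_N[f^N]$ converges to $\Qc[f]$ in $L^1$, uniformly on
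$[0,t_*]$. Thus $f\in C^1([0,t_*];L^1)$, and $f$ solves \eqref{WKE}.

\smallskip\noindent\textbf{Step 4: Uniqueness.}
Let $g$ be a non-negative strong $L^1$ solution with the same datum, bounded in
$L^\infty_b$. Enlarge $A$ so that it also bounds $\|g(t)\|_{\infty,b}$. The
derivation of \eqref{eq:cauchy} applies with $g$ and $\Qc$ in place of $f^{N'}$
and $\Qc_{N'}$; the chain rule is justified because $u\in C^1([0,t_*];L^1)$ and
$\jb k^{2s}u$ is bounded. Hence $f^N\to g$, and $g=f$.
\end{proof}

\begin{remark}
The solution conserves wave action, momentum and energy. Indeed, let $\phi$ be
$1$, a component of $k$, or $\omega$. Then $|\phi_j|\le M$ and
$\phi_0+\phi_1=\phi_2+\phi_3$ on resonant quadruples. The bound \eqref{eq:tail}
justifies the symmetrization used in Lemma~\ref{lem:diss}, which gives
$\int\phi\,\Qc[f]\,dk=0$.
\end{remark}

\appendix
\section{Auxiliary Estimates}\label{app}

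The first lemma is a simpler form of \cite[Lemma A.1]{PW}.

\begin{lem}\label{lem:gradient}
If $0<|x|,|x'|\le\rho$, then
$|\nabla\omega(x)-\nabla\omega(x')|\ge|x-x'|/(4\rho^{3/2})$.
\end{lem}

\begin{proof}
Let $r=|x|$ and $r'=|x'|$. Since $2\nabla\omega(x)=r^{-1/2}\hat x$,
\begin{align*}
 4|\nabla\omega(x)-\nabla\omega(x')|^2
 &=\big(r^{-1/2}-(r')^{-1/2}\big)^2+(rr')^{-1/2}|\hat x-\hat x'|^2\\
 &\ge\frac{(r-r')^2+rr'|\hat x-\hat x'|^2}{4\rho^3}
 =\frac{|x-x'|^2}{4\rho^3}.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:area}
For $y\ne0$, $\lambda\in\R$ and $\rho>0$,
\[
 \mathcal H^{d-1}\big(\{x:\ \omega(x+y)-\omega(x)=\lambda,\ \ |x|\le\rho,\ \
 |x+y|\le\rho\}\big)\lesssim\rho^{d-1}.
\]
\end{lem}

\begin{proof}
The isometry $x\mapsto-x-y$ changes the sign of $\lambda$, and for $\lambda=0$
the set lies in a hyperplane. So let $\lambda>0$. In terms of $r=|x|>0$ and the
angle $\theta\in[0,\pi]$ between $x$ and $y$,
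\[
 \omega(x+y)-\omega(x)=\Phi(r,\theta)
 :=\big(r^2+2r|y|\cos\theta+|y|^2\big)^{1/4}-r^{1/2}.
\]
This function is strictly decreasing in $\theta$. Wherever it is positive we
have $|x+y|>r$, and so
\[
 \partial_r\Phi\le\tfrac12|x+y|^{-1/2}-\tfrac12r^{-1/2}<0 .
\]
Thus $\{\Phi=\lambda\}$ is the graph of a decreasing function $r=r(\theta)$.
As a polar curve in a half-plane, its part with $r\le\rho$ has length at most
$\int(|dr|+r\,d\theta)\le(1+\pi)\rho$. The level set is obtained by revolving
this curve about the axis $\R y$. Each point of the curve sweeps out a
$(d-2)$-sphere of radius at most $\rho$ (at most two points if $d=2$), and the
bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} I.~Ampatzoglou and T.~L\'eger,
\emph{On the ill-posedness of kinetic wave equations}, arXiv:2411.12868.

\bibitem{A} L.~Arkeryd,
\emph{On the Boltzmann equation. Part I: Existence},
Arch. Rational Mech. Anal. \textbf{45} (1972), 1--16.

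\bibitem{DH} Y.~Deng and Z.~Hani,
\emph{Full derivation of the wave kinetic equation},
Invent. Math. \textbf{233} (2023), 543--724.

\bibitem{DIP} Y.~Deng, A.~D.~Ionescu and F.~Pusateri,
\emph{Local well-posedness of wave kinetic equations associated with water
waves}, arXiv:2610.28549.

\bibitem{GZ} V.~V.~Geogjaev and V.~E.~Zakharov,
\emph{Numerical and analytical calculations of the parameters of power-law
spectra for deep water gravity waves}, JETP Lett. \textbf{106} (2017), 184--187.

\bibitem{GIT} P.~Germain, A.~D.~Ionescu and M.-B.~Tran,
\emph{Optimal local well-posedness theory for the kinetic wave equation},
J. Funct. Anal. \textbf{279} (2020), 108570.

\bibitem{H} K.~Hasselmann,
\emph{On the non-linear energy transfer in a gravity-wave spectrum. Part 1.
General theory}, J. Fluid Mech. \textbf{12} (1962), 481--500.

\bibitem{KNPS} A.~O.~Korotkevich, S.~V.~Nazarenko, Y.~Pan and J.~Shatah,
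\emph{Nonlocal gravity wave turbulence in presence of condensate},
arXiv:2305.01930.

\bibitem{N} S.~Nazarenko,
\emph{Wave Turbulence}, Lecture Notes in Physics 825, Springer, 2011.

\bibitem{PW} Y.~Pan and X.~Wu,
\emph{Local-in-time existence of $L^1$ solutions to the gravity water wave
kinetic equation}, arXiv preprint, March 2026.

\bibitem{PRZ} A.~Pushkarev, D.~Resio and V.~Zakharov,
\emph{Weak turbulent approach to the wind-generated gravity sea waves},
Physica D \textbf{184} (2003), 29--63.

\bibitem{W} J.~Wang,
\emph{Local existence of strong solutions to the capillary wave kinetic
equation}, arXiv:2607.04263.

\bibitem{Z} V.~E.~Zakharov,
\emph{Energy balance in a wind-driven sea},
Phys. Scr. \textbf{T142} (2010), 014052.

\end{thebibliography}

\end{document}
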